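\documentclass[reqno, a4paper, 10pt, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prp}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The Price of Simultaneous Optimality]{The Price of Simultaneous Optimality in the Skorokhod Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For Brownian motion started at a point, the \emph{Perkins embedding} minimizes the probability of visiting every set at once. For a general starting law not even the running maximum and the running minimum can be optimized together. We determine how much simultaneous optimality survives.

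For any Markov process, any starting law and any embeddable family of marginals, one embedding visits every set, up to every maturity, with probability at most $p+p\log(1/p)$, where $p$ is the least possible probability. The same embedding is nearly optimal for every monotone subadditive cost of the path. For one marginal we also show that any two such costs can be minimized together up to a factor $2$. The function $p+p\log(1/p)$ and the factor $2$ are both best possible, already for planar Brownian motion, and a logarithmic loss is unavoidable on the line.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ be a Markov process with $X_0\sim\lambda$. The Skorokhod embedding problem asks for a finite, possibly randomized, stopping time $\tau$ with
\begin{equation}
X_\tau\sim\mu. \tag{SEP$_{\lambda,\mu}$}
\end{equation}
It goes back to Skorokhod \cite{Sk65} for Brownian motion and to Rost \cite{Ro71} for Markov processes; see \cite{Ob04} for a survey. In the multi-marginal version one is given laws $(\mu_i)_{i\in I}$, indexed by a totally ordered set, and looks for increasing stopping times with $X_{\tau_i}\sim\mu_i$.

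Since Hobson's work \cite{Ho98} on robust pricing, the main question has been to find the embedding that minimizes a given cost. There is now a general theory for this, see \cite{BCH17,BCH20,GKP21}. Its answer depends on the cost: each option has its own extremal model. This article asks how close \emph{one} embedding can come to being optimal for many costs.

\subsection*{The Perkins Embedding}
Let $X=B$ be Brownian motion on the line, with running extrema $\overline B$ and $\underline B$. For $\lambda=\delta_0$, Perkins \cite{Pe86} found an embedding that minimizes the expectation of every increasing function of $(\overline B_\tau,-\underline B_\tau)$, see also \cite[Theorem 6.8]{BCH17}. Its range is thus stochastically smallest, and it minimizes the probability of visiting any given set.

This property is lost for general $\lambda$. Hobson and Pedersen \cite{HP02} minimized the law of the maximum alone. Grass \cite{Gr23} constructed a barrier type solution that minimizes the law of the maximum and, subject to this, maximizes the law of the minimum. Both papers observe that one of the two extrema has to be given priority. Sharp bounds for joint events of the extrema are attained by embeddings that depend on the levels involved \cite{CO15}. This leaves open how much must be given up on one objective to serve another, and whether a substitute for Perkins' theorem exists for general starting laws, several marginals or other processes.

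\subsection*{Simultaneous Optimality}
We consider costs $F(s,t)$ that measure the size of the piece of path over $[s,t]$. A \emph{size functional} is shift invariant, increases with the interval, and is subadditive under concatenation (Definition \ref{d:size}). We write $F(t)=F(0,t)$. Examples are the indicator of visiting a closed set, the range, and increasing concave functions of time or of an occupation time. So the costs minimized by the Perkins and Rost embeddings are included. These examples have the stronger property of being \emph{submodular}. The maximal drawdown and the diameter in $\R^d$ are further size functionals.

Let $V_i(F)$ be the infimum of $\E[F(\tau_i)]$ over all embeddings of $(\mu_k)_{k\le i}$. For a Borel set $A$ let $p_i(A)$ be the corresponding infimum of the probability that $X$ visits $A$ during $[0,\tau_i]$. We drop the index if there is only one marginal. Put
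\[
\Phi(p)=p+p\log(1/p),\qquad 0\le p\le1 .
\]
The process $X$ may be any Borel right process with c\`adl\`ag paths and infinite lifetime. No transience, symmetry or moment condition is imposed.

\begin{thm}\label{t:universal}
Suppose that $(\mu_i)_{i\in I}$ can be embedded from $\lambda$. Then there is an embedding $(\tau^*_i)_{i\in I}$, together with a uniform random variable $U$ that is independent of $X$ and known at time $0$, such that for every $i\in I$ and every size functional $F$
\begin{equation}\label{e:main}
\E[F(\tau_i^*)\mid U]\le \frac{C\,V_i(F)}{1-U}\qquad\text{a.s.}
\end{equation}
Here $C=1$ if $F$ is submodular or if there is only one marginal, and $C=24$ in general. Moreover, for every $i\in I$ and every Borel set $A$,
\begin{equation}\label{e:hit}
P[X\text{ visits }A\text{ during }[0,\tau^*_i]]\le\Phi(p_i(A)).
\end{equation}
\end{thm}

The constants do not depend on the process or on the number of marginals, which may be uncountable. By \eqref{e:main}, the paths with $U\le1-\eps$ incur an expected cost of at most $C\log(1/\eps)V_i(F)$, for every $F$. Also, with $v(u)=\E[F(\tau_i^*)\mid U=u]$,
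\[
C^{-1}\operatorname*{ess\,sup}_{0<u<1}\,(1-u)v(u)\ \le\ V_i(F)\ \le\ \int_0^1v(u)\,du .
\]
Hence a single embedding gives upper and lower bounds for the values of all these optimal embedding problems.

For two objectives the logarithm disappears, and the costs need not be bounded.

\begin{thm}\label{t:merge}
Let $\tau^1$ and $\tau^2$ solve \emph{(SEP$_{\lambda,\mu}$)}. Then there is a solution $\tau$ such that for every adapted size functional $F$
\[
\E[F(\tau)]\le2\min\big\{\E[F(\tau^1)],\E[F(\tau^2)]\big\}.
\]
\end{thm}

In particular, for every starting law, one Brownian embedding is within a factor $2$ of optimal for all tails of the maximum and all tails of the minimum (Corollary \ref{c:perkins}). Our last theorem shows that these losses are the true ones.

\begin{thm}\label{t:sharp}
Let $X$ be Brownian motion in $\R^d$ and let $\eps>0$. In each of the following statements $\lambda$ and $\mu$ are compactly supported, mutually singular, and admit an embedding with finite mean.
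\begin{enumerate}[(i)]
\item Let $d\ge2$ and $0<p<1$. There are $\lambda,\mu$ such that every embedding visits some compact set $A$ with $p(A)\le p$ with probability at least $\Phi(p)-\eps$.
\item Let $d\ge2$. There are $\lambda,\mu$ and adapted submodular size functionals $F_0,F_1$ with $0<V(F_j)<\infty$ such that every embedding $\tau$ has $\E[F_j(\tau)]\ge(2-\eps)V(F_j)$ for at least one $j$.
\item Let $d=1$ and $n\ge1$. There are $\lambda,\mu$ such that for every embedding $\tau$ there is a level $x$ with
\[
p(\{x\})\le2^{-n}+\eps\quad\text{and}\quad P[\underline B_\tau\le x\le\overline B_\tau]\ge(1+n/2)\,2^{-n}-\eps .
\]
\end{enumerate}
\end{thm}

So on the line $\Phi$ is optimal up to the factor $2\log2$. We do not determine the exact constants in dimension one, and we do not claim that $24$ is optimal. Unlike the solution in \cite{Gr23}, our embeddings use external randomization.

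\subsection*{Barrier Type Solutions and Shadows}
The embedding of Theorem \ref{t:universal} gives each path a label $U$ and serves small labels first: a path stops as soon as it finds target mass that smaller labels have left unused. This mechanism is classical. Skorokhod's own solution is the exit time from a randomly chosen member of a nested family of intervals. Heath \cite{He74} and Fitzsimmons \cite{Fi91} constructed embeddings by hitting times of nested random sets in greater generality. On the line, with a general starting law, one obtains the \emph{sunset coupling} of Beiglb\"ock and Juillet \cite{BJ21}, whose extension to a continuum of marginals is a shadow martingale of Br\"uckerhoff, Huesmann and Juillet \cite{BHJ22}. The relation between shadows and barriers is studied in \cite{BH24}.

The optimality properties proved for the sunset coupling concern costs involving the label, or weak transport costs. To our knowledge it has not been noticed that such embeddings are nearly optimal for all size functionals of the path. Proposition \ref{p:nested} shows that this holds for Skorokhod's original solution and for the sunset embedding.

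The proof of Theorem \ref{t:universal} uses Rost's filling scheme \cite{Ro71} and the compactness argument of Baxter and Chacon \cite{BC77}. The logarithm arises much as in the analysis of the greedy set cover algorithm \cite{Ch79}. The exchanges in the proof of Theorem \ref{t:merge} are stop-go swaps in the sense of \cite{BCH17}.

\subsection*{Outline of the Article}
Section \ref{s:size} fixes the setting and compares subadditive with submodular costs. Theorem \ref{t:universal} is proved in Section \ref{s:universal} and Theorem \ref{t:merge} in Section \ref{s:merge}. Section \ref{s:sharp} contains the examples that prove Theorem \ref{t:sharp}.

\section{Embeddings and Size Functionals}\label{s:size}

\subsection{Randomized Stopping Times}
Let $E$ be a Polish space, and let $(P^x)_{x\in E}$ be the laws of a Borel right process on the c\`adl\`ag paths $[0,\infty)\to E$, with shifts $\theta_t$. This covers all conservative Feller processes. We use the following standard fact \cite{Sh88}: if $X$ is Markov with these transition probabilities in some filtration, then it is strong Markov in the usual augmentation of that filtration. Measurable will mean universally measurable.

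\begin{dfn}[causality]
Let $Y$ have law $P^\nu$. A random variable $\xi$ and random times $(r_a)$ are \emph{causal} for $Y$ if, for every $t$, the family $(\xi,(r_a\wedge t)_a)$ and $Y$ are conditionally independent given $(Y_s)_{s\le t}$.
\end{dfn}

Equivalently, $Y$ is Markov in a filtration in which $\xi$ is known at time $0$ and the $r_a$ are stopping times. An \emph{embedding} of $(\mu_i)_{i\in I}$ is a causal family of finite times for $X\sim P^\lambda$ with $X_{\tau_i}\sim\mu_i$ and $\tau_i\le\tau_k$ a.s.\ for $i\le k$. We need two facts.
\begin{itemize}
\item[(C1)] Causal families that are conditionally independent given $X$ are jointly causal.
\item[(C2)] Suppose that the laws of $(X,\xi^n,r^n)$ converge weakly, the law of $X$ being fixed. Then $\E[g(X,\xi^n,r^n)]$ converges for every bounded $g$ that is measurable in the first argument and continuous in the others \cite{BC77,JM81}. Causality is a family of identities between such expectations, so it passes to the limit.
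\end{itemize}

\subsection{Size Functionals}
\begin{dfn}[size functional]\label{d:size}
A \emph{size functional} is a measurable function $F(s,t)=F(\omega;s,t)\in[0,\infty]$ of a path $\omega$ and times $0\le s\le t$ that is right-continuous in $t$ and satisfies, for $a\le b\le c\le d$,
\[
F(\omega;a,b)=F(\theta_a\omega;0,b-a),\qquad F(b,c)\le F(a,d),\qquad F(a,c)\le F(a,b)+F(b,c).
\]
It is \emph{submodular} if in addition
\begin{equation}\label{e:submod}
F(a,d)+F(b,c)\le F(a,c)+F(b,d).
\end{equation}
It is \emph{adapted} if $F(0,t)$ depends only on $\omega|_{[0,t]}$.
\end{dfn}

We set $F(s,\infty)=\lim_{t\to\infty}F(s,t)$. Adaptedness is not assumed in Theorem \ref{t:universal}, and its proof makes use of this freedom. Two operations preserve size functionals and submodularity. The first is truncation, $F\mapsto F\wedge r$. Here \eqref{e:submod} is preserved because $x\mapsto x\wedge r$ is increasing and concave and $F(b,c)$ is the smallest of the four terms. The second is smoothing of a bounded $F$,
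\begin{equation}\label{e:smooth}
F_\delta(s,t)=\frac1\delta\int_0^\delta F(s,t+w)\,dw .
\end{equation}
The functional $F_\delta$ is continuous in $t\in[s,\infty]$, and $F_\delta\downarrow F$ as $\delta\downarrow0$.

\subsection{Comparison with Submodular Costs}
The next lemma reduces subadditive costs to submodular ones. The construction is a multiscale variant of the proof of Frostman's lemma. It is important for us that it looks in one direction only.

\begin{lem}\label{l:compare}
Let $f\ge0$ be a finite function on the nonempty intervals of a finite totally ordered set. Suppose that $f$ increases with the interval and that $f(J\cup J')\le f(J)+f(J')$ for adjacent intervals. Then there is an increasing submodular set function $g$ with
\[
f/6\le g\le4f\quad\text{on intervals},
\]
such that $g(J)$ is computed from the values of $f$ on intervals that contain no element smaller than $\min J$.
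\end{lem}

\begin{proof}
We define weights $m_k(e)$ for $k\in\mathbb Z$, treating the elements $e$ from right to left and, for each $e$, the indices $k$ in increasing order. Put $m_k(e)=f(\{e\})$ if $f(\{e\})=0$ or $f(\{e\})>2^k$. Otherwise let $J_k(e)$ be the longest interval with left endpoint $e$ on which $f\le2^k$, and put
\[
m_k(e)=\min\big\{m_{k-1}(e),\ 2^k-m_k(J_k(e)\setminus\{e\})\big\}.
\]
The weights decrease in $k$. By induction from the right they are nonnegative, and
\begin{equation}\label{e:frostman}
f(J)\le2^k\quad\Longrightarrow\quad m_k(J)\le2^k .
\end{equation}
With $m_\infty=\lim_km_k$ define
\[
g(J)=m_\infty(J)+\sum_{k\in\mathbb Z}\min\big\{2^k,(m_k-m_{k+1})(J)\big\}.
\]
This is a sum of increasing concave functions of measures. Hence it is increasing and submodular, and it depends on $f$ in the required way.

If $f(J)=0$ then $g(J)=0$. If $2^{l-1}<f(J)\le2^l$, then \eqref{e:frostman} gives $g(J)\le m_l(J)+\sum_{k<l}2^k\le2^{l+1}<4f(J)$.

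For the lower bound fix $k$. Looking only at the terms with index at least $k$, we get $g(J)\ge\min\{2^k,m_k(J)\}$. We claim that
\begin{equation}\label{e:claim}
f(J)\le2m_k(J)+2^{k+1}.
\end{equation}
Choosing $k$ with $f(J)/6<2^k\le f(J)/3$ then gives $g(J)\ge f(J)/6$.

Call the largest $l\le k$ with $m_l(e)<m_{l-1}(e)$ the \emph{level} of $e$, and let the level be $-\infty$ if there is no such $l$. To each $e$ we attach an interval $K(e)$ with left endpoint $e$ and $f(K(e))\le2m_k(K(e))$. If the level is $-\infty$, then $m_k(e)=f(\{e\})$ and we take $K(e)=\{e\}$.

Otherwise let $e_1=e$ have level $l_1$. If $J_{l_1}(e_1)$ contains an element $e_2$ of level $l_2>l_1$, pass to $e_2$ and repeat. This ends with $e_1<\dots<e_q$ and $l_1<\dots<l_q\le k$ such that all elements of $J'=J_{l_q}(e_q)$ have level at most $l_q$. Hence $m_k(J')=m_{l_q}(J')=2^{l_q}$. Let $K(e)$ extend from $e$ to the right end of $J'$. Since $[e_i,e_{i+1})\subseteq J_{l_i}(e_i)$,
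\[
f(K(e))\le\sum_{i\le q}2^{l_i}\le2^{l_q+1}\le\min\{2m_k(K(e)),\,2^{k+1}\}.
\]
Now cover $J$ from the left by consecutive intervals of the form $K(e)$. Only the last one can stick out of $J$, and if it does, its $f$-value is at most $2^{k+1}$. Subadditivity gives \eqref{e:claim}.
\end{proof}

\section{The Universal Embedding}\label{s:universal}

\subsection{Iterated Hitting Times}
For closed sets $R_1,\dots,R_n\subseteq E$ put
\[
H_i(s)=\inf\{t\ge s:X_t\in R_i\},\qquad T_i=H_n\circ\dots\circ H_i,\qquad T_{n+1}(s)=s .
\]
These maps are increasing, and $T_i(s)=s+T_i(0)\circ\theta_s$. The following lemma compares $T_1(0)$ with an arbitrary competitor $(\tau_i)$. Its hypothesis says that the target mass outside $R_i$ can be supplied by a fraction $u$ of the paths, none of which runs past $R_i$.

\begin{lem}\label{l:key}
Let $0=\sigma_0\le\dots\le\sigma_n$ and $0=\tau_0\le\dots\le\tau_n$ be finite causal times for $X\sim P^\lambda$, and let $0<u<1$. Suppose that for $i=1,\dots,n$
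\begin{equation}\label{e:saturate}
\sigma_i\le H_i(\sigma_{i-1})\quad\text{and}\quad\Law(X_{\tau_i})\le u\Law(X_{\sigma_i})\ \text{ on }E\setminus R_i .
\end{equation}
Let $F$ be a bounded size functional, and assume that $F$ is submodular or $n=1$. Then
\[
\E[F(T_1(0))]\le\frac{\E[F(\tau_n)]}{1-u}.
\]
\end{lem}

\begin{proof}
Let $v=\E[F(T_1(0))]$. We construct functions $\varphi_i\ge0$, vanishing on $R_i$, with
\begin{equation}\label{e:two}
v\le\E[F(\tau_n)]+\sum_i\E[\varphi_i(X_{\tau_i})]\qquad\text{and}\qquad\sum_i\E[\varphi_i(X_{\sigma_i})]\le v .
\end{equation}
By \eqref{e:saturate} the first sum is at most $u$ times the second. So $v\le\E[F(\tau_n)]+uv$, which is the assertion.

Let $F$ be submodular, and put $\varphi_i(x)=\E^x[F(T_i(0))-F(T_{i+1}(0))]$. This is nonnegative and vanishes on $R_i$. By monotonicity and \eqref{e:submod},
\begin{align*}
F(T_i(\tau_{i-1}))-F(T_{i+1}(\tau_i))&\le F(T_i(\tau_i))-F(T_{i+1}(\tau_i))\\
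&\le F(\tau_i,T_i(\tau_i))-F(\tau_i,T_{i+1}(\tau_i)).
\end{align*}
By the strong Markov property the last line has expectation $\E[\varphi_i(X_{\tau_i})]$. The left-hand sides sum to $F(T_1(0))-F(\tau_n)$. This proves the first inequality in \eqref{e:two}.

Since $\sigma_{i-1}\le\sigma_i\le H_i(\sigma_{i-1})$ and $R_i$ is closed, we have $T_i(\sigma_i)=T_i(\sigma_{i-1})$. Hence
\[
F(\sigma_i,T_i(\sigma_i))-F(\sigma_i,T_{i+1}(\sigma_i))\le F(\sigma_{i-1},T_i(\sigma_{i-1}))-F(\sigma_i,T_{i+1}(\sigma_i)).
\]
The left-hand side has expectation $\E[\varphi_i(X_{\sigma_i})]$, and the right-hand sides sum to at most $F(T_1(0))$. This proves the second inequality.

If $n=1$ and $F$ is arbitrary, take $\varphi_1(x)=\one_{E\setminus R_1}(x)\,\E^x[F(H_1(0))]$. Then \eqref{e:two} follows from
\[
F(H_1(0))\le F(\tau_1)+\one_{\{X_{\tau_1}\notin R_1\}}F(\tau_1,H_1(\tau_1))
\]
and $F(\sigma_1,H_1(\sigma_1))=F(\sigma_1,H_1(0))\le F(H_1(0))$.
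\end{proof}

This already covers every solution of barrier type in the phase space $(U,X)$.

\begin{prp}\label{p:nested}
Let $R_i(u)$, for $1\le i\le n$ and $0<u<1$, be closed sets that decrease in $u$. Let $U$ be uniform and independent of $X$. Suppose that the times
\[
\tau^*_0=0,\qquad\tau_i^*=\inf\{t\ge\tau^*_{i-1}:X_t\in R_i(U)\}
\]
embed $\mu_1,\dots,\mu_n$. Then \eqref{e:main} holds with $C=1$ for every submodular $F$, and for every $F$ if $n=1$.
\end{prp}

\begin{proof}
By truncation we may assume that $F$ is bounded, and it suffices to treat $i=n$. Fix $u$, put $R_i=R_i(u)$, and let $(\sigma_i)$ be $(\tau_i^*)$ conditioned on $\{U\le u\}$. Then $\sigma_i\le H_i(\sigma_{i-1})$. On $\{U>u\}$ we have $X_{\tau_i^*}\in R_i$, so $\mu_i=u\Law(X_{\sigma_i})$ on $E\setminus R_i$. Lemma \ref{l:key} therefore applies to every embedding $(\tau_i)$, and $\tau_n^*=T_1(0)$ when $U=u$.
\end{proof}

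For Brownian motion on the line and $\lambda\le\mu$ in convex order such an embedding exists. One may take for $R(u)$ the support of $\mu$ minus the shadow of $u\lambda$ in $\mu$, see \cite[Theorem 1.1 and Section 2]{BJ21}. For a general process we do not construct barriers directly. We obtain them in discrete time and then pass to the limit.

\subsection{The Filling Scheme}
Fix an integer $N\ge2$ and a finite set $J\subseteq I$, which we label $1,\dots,n$. Independently of $X$, let $0=t_0<t_1<\dots$ be $0$ followed by the points of a Poisson process of rate $N$, and let $\zeta\ge1$ be geometric with mean $N^2$. Put $Z_k=X_{t_k}$ for $k<\zeta$, and let $Z_k$ be a cemetery point $\Delta$ for $k\ge\zeta$. Then $Z$ is a Markov chain, and $t_\zeta$ is exponential with mean $N$. Let $G_\beta$ be the resolvent of $X$, and set
\[
Q=NG_N,\qquad\kappa_i=\mu_iQ,\qquad m=\sum_{k\ge0}2^{-k}\Big(\lambda+\sum_i\kappa_i\Big)Q^k .
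\]
All measures on $E$ that occur below have Borel densities with respect to $m$.

We define randomized stopping times $0=\sigma_0^j\le\sigma_1^j\le\dots\le\sigma_n^j\le\zeta$ of $Z$ for the \emph{labels} $j=1,\dots,N$ in turn. We keep track of \emph{free capacities} $c_i\colon E\to[0,\infty)$, initially $c_i=d\kappa_i/dm$. Stage $i$ of label $j$ begins at $\sigma^j_{i-1}$ and proceeds in steps $l=0,1,2,\dots$. At step $l$ let $a$ be a density on $E$ of
\[
N^{-1}P\big[\sigma_i^j\ge\sigma^j_{i-1}+l,\ Z_{\sigma^j_{i-1}+l}\in\cdot\,\big].
\]
A path at $x\in E$ ends the stage with probability $1$ if $a(x)\le c_i(x)$, and with probability $c_i(x)/a(x)$ otherwise. Then $c_i$ is replaced by $(c_i-a)^+$. A path at $\Delta$ ends all remaining stages at once.

Let $c_i^j$ be the decreasing limit of $c_i$ after all steps of label $j$, and put $R_i^j=\{c_i^j>0\}\cup\{\Delta\}$. By construction,
\begin{equation}\label{e:fill}
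\frac1N\sum_{j'\le j}\Law(Z_{\sigma_i^{j'}})=\kappa_i-c_i^j\,m\quad\text{on }E .
\end{equation}
If $c_i^j(x)>0$, then $a(x)<c_i(x)$ at every step of stage $i$ of every label $j'\le j$. So these labels end stage $i$ at the latest when they enter $R_i^j$.

Let $U$ be uniform and independent of everything else. With $j=\lceil NU\rceil$ put
\[
\sigma_i=\sigma_i^j,\qquad\tau_i^{J,N}=t_{\sigma_i}.
\]
The family $(U,(\tau_i^{J,N})_{i\in J})$ is causal for $X$.

\begin{lem}\label{l:discrete}
Let $F$ be a bounded size functional, $i\in J$, and $(\tau_k)_{k\le i}$ any embedding of $(\mu_k)_{k\le i}$. Let $e_N$ be an independent exponential time of rate $N$, and let $C$ be as in Theorem \ref{t:universal}. Then on $\{U<1-1/N\}$
\[
\E[F(\tau_i^{J,N})\mid U]\le\frac{C\,\E[F(\tau_i+e_N)]}{1-U-1/N}.
\]
\end{lem}

\begin{proof}
Later stages do not affect earlier ones, so we may assume $i=n$. Take the Poisson process and $\zeta$ independent of $(X,(\tau_k))$, and put $\hat\tau_k=\zeta\wedge\min\{l:t_l>\tau_k\}$. These are increasing randomized stopping times of $Z$. The first Poisson point after $\tau_k$ has the form $\tau_k+e_N$, so $\Law(Z_{\hat\tau_k})\le\kappa_k$ on $E$.

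Fix $j<N$. By \eqref{e:fill} and the remark after it, \eqref{e:saturate} holds for the chain $Z$ with the sets $R_k^j$, with $u=j/N$, with the competitor $(\hat\tau_k)$, and with the stopping times of a label drawn uniformly from $\{1,\dots,j\}$. Define
\[
\hat F(k,l)=F(t_k,t_{l\wedge\zeta})\ \text{ for }k<\zeta,\qquad\hat F(k,l)=0\ \text{ for }k\ge\zeta .
\]
This function is monotone and subadditive, and it is submodular if $F$ is. For $k<\zeta$, the value $\hat F(k,l)$ is obtained from the data $(\theta_{t_k}X,(t_{k+h}-t_k)_h,\zeta-k)$ in the same way as $\hat F(0,l-k)$ is obtained from the initial data. At a stopping time $k<\zeta$ these data have, given the past, the law of the initial data under $P^{Z_k}$. The proof of Lemma \ref{l:key} uses nothing else, and in discrete time it needs no closedness. Let $T$ be the iterated hitting time of $R_1^j,\dots,R_n^j$, so that $\sigma_n^j\le T$. If $F$ is submodular or $n=1$, we obtain
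\begin{equation}\label{e:chain}
\E[F(t_{\sigma^j_n})]\le\E[\hat F(0,T)]\le\frac{\E[\hat F(0,\hat\tau_n)]}{1-j/N}\le\frac{\E[F(\tau_n+e_N)]}{1-j/N}.
\end{equation}

In the general case consider the ordered set of \emph{cells}
\[
\{0\},\ (0,1),\ \{1\},\ (1,2),\ \dots,\ \{\zeta\}.
\]
To an interval of cells whose union has closure $[k,l]$ assign the value $f=F(t_k,t_l)$. Lemma \ref{l:compare} applies to $f$ and gives a set function $g$. For $k<\zeta$ let $\hat g(k,l)$ be the value of $g$ on the cells contained in $[k,l\wedge\zeta]$, and put $\hat g(k,l)=0$ for $k\ge\zeta$. Then $\hat g$ is bounded, monotone and submodular, and $\hat F/6\le\hat g\le4\hat F$. Because the construction of $g$ only looks to the right, $\hat g$ has the same shift property as $\hat F$. So the middle inequality of \eqref{e:chain} holds for $\hat g$, and hence for $\hat F$ with the extra factor $24$.

Finally $j/N<U+1/N$ for $j=\lceil NU\rceil$.
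\end{proof}

\subsection{Passage to the Limit}
\begin{proof}[Proof of Theorem \ref{t:universal}]
Order the pairs $(J,N)$ componentwise, and fix an ultrafilter containing all tails of this directed set. All limits are taken along it. For each finite $J_0\subseteq I$ the laws of $(X,U,(\tau_i^{J,N})_{i\in J_0})$ are tight when the times are viewed in $[0,\infty]$, so they converge. The limits are consistent, and Kolmogorov's theorem yields $(X,U,(\tau_i^*)_{i\in I})$. The times $\tau_i^*$ are ordered, $U$ is uniform and independent of $X$, and the family is causal by (C2).

\emph{The estimate.} Let $F$ be bounded and let $w\ge0$ be continuous with compact support in $[0,1)$. Apply Lemma \ref{l:discrete} to the functional $F_\delta$ of \eqref{e:smooth} and use (C2). For every competing embedding,
\[
\E[w(U)F(\tau_i^*)]\le\E[w(U)F_\delta(\tau_i^*)]\le C\,\E[F_\delta(\tau_i)]\int_0^1\frac{w(u)}{1-u}\,du .
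\]
Let $\delta\downarrow0$, remove the boundedness of $F$ by truncation and monotone convergence, and take the infimum over competitors. This gives \eqref{e:main}.

\emph{Finiteness.} Take $F(s,t)=(t-s)\wedge r$ and any embedding $(\tau_k)$. Then
\[
P[\tau_i^*\ge r\mid U]\le\frac{\E[\tau_i\wedge r]}{r(1-U)}\longrightarrow0\qquad(r\to\infty).
\]
So $\tau_i^*<\infty$ a.s., and by weak convergence
\begin{equation}\label{e:tight}
\lim_{r\to\infty}\lim_{(J,N)}P[\tau_i^{J,N}\ge r]=0 .
\end{equation}

\emph{The marginals.} We have $P[\sigma_i=\zeta]\le P[\tau_i^{J,N}\ge r]+P[t_\zeta<r]$ for every $r$, so $P[\sigma_i=\zeta]\to0$ by \eqref{e:tight}. By \eqref{e:fill} with $j=N$, the total variation distance between $\Law(X_{\tau_i^{J,N}})$ and $\mu_iQ$ therefore tends to $0$.

Let $h$ be bounded and continuous, and put $f=\beta G_\beta h$. The resolvent equation gives $\|Qf-f\|_\infty\le2\beta\|h\|_\infty/N$. Hence $\E[f(X_{\tau_i^{J,N}})]\to\mu_i(f)$. On the other hand, for every causal time $\sigma$, Dynkin's formula reads
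\[
\E[f(X_{\sigma\wedge r})]=\lambda(f)+\beta\,\E\int_0^{\sigma\wedge r}(f-h)(X_s)\,ds ,
\]
and the integral is continuous in $\sigma$. By (C2) and \eqref{e:tight} we get $\E[f(X_{\tau_i^{J,N}})]\to\E[f(X_{\tau_i^*})]$. So $\E[f(X_{\tau^*_i})]=\mu_i(f)$. As $\beta\to\infty$ we have $f\to h$ boundedly and pointwise. Thus $X_{\tau_i^*}\sim\mu_i$.

\emph{Hitting probabilities.} For closed $A$, the indicator that $X$ visits $A$ during $[s,t]$ is a submodular size functional. So \eqref{e:main} bounds the left-hand side of \eqref{e:hit} by
\[
\int_0^1\min\Big\{1,\frac{p_i(A)}{1-u}\Big\}\,du=\Phi(p_i(A)).
\]
For Borel $A$ choose measurably, on the event of a visit, a time $S\le\tau_i^*$ with $X_S\in A$. The law of $X_S$ is inner regular. Hence the probability of visiting $A$ is the supremum of the probabilities of visiting its compact subsets. Since $p_i$ and $\Phi$ are increasing, \eqref{e:hit} follows.
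\end{proof}

\subsection{Continuous Martingales}
In robust pricing one admits only embeddings with an integrability property. The universal embedding has it automatically.

\begin{cor}\label{c:martingale}
Let $\mu_0,\dots,\mu_n$ be laws on $\R$ with finite second moments that increase in convex order. There is a continuous martingale $(M_t)_{0\le t\le n}$ with $M_i\sim\mu_i$ and the following property. For every continuous martingale $M'$ with $M'_i\sim\mu_i$ for all $i$, every $i$ and every Borel set $A$,
\[
P[M\text{ visits }A\text{ during }[0,i]]\le\Phi\big(P[M'\text{ visits }A\text{ during }[0,i]]\big).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{t:universal} to Brownian motion with $\lambda=\mu_0$, and put $\tau_0^*=0$. An embedding with finite mean exists, so \eqref{e:main} for $F(s,t)=t-s$ gives $\E[\tau_n^*;U\le b]<\infty$ for $b<1$. By Wald's identity this expectation equals $\E[(B_{\tau_n^*}-B_0)^2;U\le b]$, which is bounded in $b$. Hence $\E[\tau_n^*]<\infty$. For $t\in[i-1,i)$ let $M_t$ be $B$ at time $\tau_i^*\wedge(\tau^*_{i-1}+\frac{t-i+1}{i-t})$, and put $M_n=B_{\tau_n^*}$. This is a continuous martingale with the required marginals. By the Dambis--Dubins--Schwarz theorem $M'$ defines a competing embedding that visits the same sets as $M'$. So \eqref{e:hit} applies.
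\end{proof}

Thus one model calibrated to the given marginals prices all touch options, for all barriers and maturities, within $\Phi$ of their model-independent lower bounds.

\section{Merging Two Embeddings}\label{s:merge}

\subsection{Proof of Theorem \ref{t:merge}}
We run both stopping rules on the same path until one of them stops. A path on which only rule $1$ is still running is then paired with a path at the same position on which only rule $2$ is still running. One of the two takes over both rules, and the other stops. The decisive choice is to move each rule with the conditional probability that it will be the first to stop.

\subsubsection*{Configurations}
A \emph{configuration} consists of a right-continuous filtration $(\G_t)$ in which $X$ is Markov, stopping times $\sigma^1,\sigma^2$ that both embed $\mu$, and, for $j=1,2$, a finite increasing list of \emph{cuts}. The cuts are $\G_\rho$-measurable times in $[0,\rho]$, where $\rho=\sigma^1\wedge\sigma^2$. Each list begins with $0$, and $s^j$ denotes its last entry. For an adapted size functional $F$, let $C^j$ be the sum of $F$ over the intervals between consecutive cuts of list $j$, and put
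\[
\Psi_j=\E\big[C^j+F(s^j,\sigma^j)\,(1+\one_{\{\sigma^j>\rho\}})\big].
\]
By subadditivity, $\E[F(\rho)]\le\Psi_j$.

We start with $\sigma^j=\tau^j$, coupled as in (C1), and with the single cut $0$ in each list. Then $\Psi_j\le2\E[F(\tau^j)]$. We describe a step that does not depend on $F$ and does not increase $\Psi_1$ or $\Psi_2$.

\subsubsection*{One Step}
Consider the $\G_\rho$-measurable events $A_j=\{\sigma^j>\rho\}$ and $A_0=\{\sigma^1=\sigma^2\}$. Put $\nu_j=P[A_j,X_\rho\in\cdot\,]$ and $c=\nu_1\wedge\nu_2$. Since $\rho=\sigma^2$ on $A_0\cup A_1$ and $\rho=\sigma^1$ on $A_0\cup A_2$, we have $\nu_0+\nu_j\le\mu$ for $j=1,2$. Therefore
\begin{equation}\label{e:excess}
\Law(X_\rho)=\nu_0+\nu_1+\nu_2\le\mu+c .
\end{equation}
Let $Y=\theta_\rho X$, $\xi=(\rho,X_{\cdot\wedge\rho},s^1,s^2)$ and $r=\sigma^1\vee\sigma^2-\rho$. Under $P[\,\cdot\cap A_j]$ the path $Y$ has law $P^{\nu_j}$. Let $K_j(\cdot\mid Y)$ be the conditional law of $(\xi,r)$ given $Y$ under this measure. By the strong Markov property at the times $\rho+s$, the pair $(\xi,r)$ is causal for $Y$. Define a measure of mass $c(E)$ and a conditional probability by
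\[
M=P^c(dY)\,K_1(d\xi_1,dr_1\mid Y)\,K_2(d\xi_2,dr_2\mid Y),\qquad\pi=M[r_1\le r_2\mid\xi_1,\xi_2].
\]

Extend the probability space as follows. A path in $A_j$, $j=1,2$, is \emph{selected} with probability $(dc/d\nu_j)(X_\rho)$. For a selected path, call its own data $(\xi_j,r_j)$, draw $(\xi_{3-j},r_{3-j})$ from $K_{3-j}(\cdot\mid Y)$, and toss a coin that shows heads with probability $\pi$. On the selected part of $A_1$, and also on that of $A_2$, the variables $(Y,\xi_1,r_1,\xi_2,r_2)$ then have law $M$. We may thus compare the two parts pair by pair. Modify the selected paths as follows.
\begin{itemize}
\item \emph{Heads.} The path in $A_1$ gets $\sigma^1=\rho$. The path in $A_2$ gets $\sigma^1=\rho+r_1$, and $\rho$ is added to its first list of cuts.
\item \emph{Tails.} The path in $A_2$ gets $\sigma^2=\rho$. The path in $A_1$ gets $\sigma^2=\rho+r_2$, and $\rho$ is added to its second list of cuts.
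\end{itemize}

Enlarge the filtration by revealing the selection, $\xi_{3-j}$ and the coin at time $\rho$, and by making $\rho+r_{3-j}$ a stopping time. The kernels are causal. So, given the old variables, the law of the new information up to time $t$ is $\G_{t+\eps}$-measurable for every $\eps>0$, and hence $\G_t$-measurable. Thus $X$ remains Markov. Within each pair the values $Y_0$ and $Y_{r_j}$ of $X_{\sigma^j}$ are at most exchanged, so both stopping times still embed $\mu$. We have obtained a new configuration.

The time $\rho$ has not decreased, and it has changed only on selected paths. These have probability $2c(E)$. One path of each pair has joined $A_0$, so $P[A_0]$ has grown by at least $c(E)$.

\subsubsection*{The Cost of a Step}
We treat $\Psi_1$ and may assume that it is finite. For the path in $A_1$ put
\[
W_0=F(s^1,\rho),\qquad W=F(s^1,\rho+r_1),\qquad\chi=\one_{\{r_1>r_2\}} .
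\]
We have $W_0\le W$ and $F(Y;0,r_1)\le W$. Since $F$ is adapted, $W_0$ is a function of $\xi_1$.

The term $C^1$ of the path in $A_1$ and the terms $C^1+F(s^1,\rho)$ of the path in $A_2$ are present both before and after the step, and we leave them aside. What remains of the pair's contribution before the step is $2W$. After the step it is $W_0+F(Y;0,r_1)(1+\chi)$ on heads and $W(1+\chi)$ on tails. By the choice of $\pi$,
\[
M[\one_{\text{heads}}W_0]=M[\pi W_0]=M[(1-\chi)W_0]\le M[(1-\chi)W].
\]
The new contribution thus has integral at most $M[(1-\chi)W+(1+\chi)W]=M[2W]$. So $\Psi_1$ does not increase. The argument for $\Psi_2$ is symmetric, because $1-\pi\le M[r_2\le r_1\mid\xi_1,\xi_2]$.

\subsubsection*{Iteration}
Repeat the step indefinitely, on one probability space given by the Ionescu-Tulcea theorem. This produces times $\rho_n$ and measures $c_n$. Since $P[A_0]\le1$, we have $\sum_nc_n(E)\le1$. By the Borel--Cantelli lemma $\rho_n$ is a.s.\ eventually equal to a finite time $\tau$, which is causal by (C2). By \eqref{e:excess} we have $\Law(X_\tau)\le\mu$, so $X_\tau\sim\mu$. Finally, for $j=1,2$,
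\[
\E[F(\tau)]=\lim_n\E[F(\rho_n)]\le2\E[F(\tau^j)].
\]
This proves Theorem \ref{t:merge}. \qed

\subsection{The Running Maximum and Minimum}
\begin{cor}\label{c:perkins}
Let $\lambda\le\mu$ in convex order on $\R$, with finite second moments. There is a Brownian embedding $\tau$ with finite mean such that, for every embedding $\tau'$ with finite mean and every $x\in\R$,
\[
P[\overline B_\tau\ge x]\le2P[\overline B_{\tau'}\ge x]\qquad\text{and}\qquad P[\underline B_\tau\le x]\le2P[\underline B_{\tau'}\le x].
\]
\end{cor}

\begin{proof}
By \cite{HP02} or \cite[Theorem 1]{Gr23}, some embedding $\tau^1$ minimizes the law of the maximum among embeddings with finite mean. By reflection, some $\tau^2$ maximizes the law of the minimum. Apply Theorem \ref{t:merge} to the indicators of visiting $[x,\infty)$ and $(-\infty,x]$, and to $F(s,t)=t-s$.
\end{proof}

The case $n=1$ of the example in Section \ref{s:line} shows that the factor here cannot be smaller than $3/2$.

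\section{Sharpness}\label{s:sharp}

\subsection{Trees of Balls}
Consider a finite rooted tree with $N$ leaves and an integer $n_v\ge0$ at each inner vertex $v$. The \emph{branch} of a leaf is its path to the root. An \emph{allocation} sends each leaf to an inner vertex of its branch or to $\infty$, in such a way that exactly $n_v$ leaves are sent to $v$. We write $w\preceq v$ if $w$ equals $v$ or is a descendant of $v$, and put
\[
f_v=\#\{\text{leaves}\preceq v\}-\sum_{w\preceq v}n_w .
\]

\begin{lem}\label{l:tree}
Let $d\ge2$ and $\eta>0$, and suppose that an allocation exists. There are compact sets $S_v\subset\R^d$, which are single points for the leaves, and a compactly supported law $\mu$ singular to the uniform law $\lambda$ on these points, with the following properties.
\begin{enumerate}[(a)]
\item Under every Brownian embedding, the probability of starting at a leaf $\preceq v$ and visiting $S_v$ is at least $f_v/N$. Such a path has also visited $S_w$ for all earlier vertices $w$ of its branch.
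\item For every allocation there is an embedding with finite mean under which, outside an event of probability $\eta$, each path visits only sets $S_w$ with $w$ on its branch and strictly before the vertex to which its leaf is sent.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\eps>0$. We choose centres $x_v$ and radii $\varrho_v$, with $\varrho_v=0$ exactly for the leaves. Let $D_v$ be the closed ball of radius $2\varrho_v$ around $x_v$, and $S_v=\partial D_v$. For inner $v$ let $\Sigma_v$ be the sphere of radius $\varrho_v$ around $x_v$.

The root $o$ gets radius $1$. Given an inner vertex $v$, give its children distinct centres at distance less than $\eps\varrho_v$ from $x_v$. Choose their radii so small that their balls are disjoint and lie within distance $\eps\varrho_v$ of $x_v$, and that Brownian motion started in one of these balls hits any specified other one before $S_o$ with probability at most $\eps$. This is possible because points are polar.

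From a leaf $\preceq v$, the hitting law of $\Sigma_v$ has density at least $\gamma$ with respect to the uniform law, where $\gamma=\gamma(\eps)\to1$ as $\eps\to0$. Given an allocation, run a path whose leaf is sent to $v$ until it hits $\Sigma_v$. Stop it there with probability $\gamma$ divided by this density. Run all paths that are not stopped in this way until they hit $S_o$.

Inside $D_o$ the stopped law is $\mu'=\gamma\sum_v(n_v/N)\operatorname{Unif}(\Sigma_v)$. By the strong Markov property the stopped law on $S_o$ is $\lambda H-\mu'H$, where $H$ is the hitting kernel of $S_o$. So the stopped law $\mu$ does not depend on the allocation.

A path can violate the description in (b) only if it is not stopped on its sphere $\Sigma_v$, or if it hits the ball of a sibling of a vertex on its branch. This has probability at most $\eta$ when $\eps$ is small. For (a), the interior of $D_v$ has $\mu$-mass at most $\sum_{w\preceq v}n_w/N$, and a path that starts there and does not visit $S_v$ also ends there. The last statement in (a) follows from continuity of the paths.
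\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} (i)]
Let $\vartheta=l/m$ with integers $0<l<m$. Take the complete $m$-ary tree of height $n$, with leaves at height $0$, and put $n_v=(m-l)l^{k-1}$ at height $k\ge1$. Then $f_v=l^k$ at height $k$.

Let each inner vertex mark $l$ of its children, uniformly and independently, and regard the root as marked. Send each leaf to the parent of the first unmarked vertex on its branch, or to $\infty$ if there is none. This is an allocation. Let $A$ be the union of the sets $S_w$ for which $w$ and all its ancestors are marked. A fraction $\vartheta^n$ of the leaves is sent to $\infty$, and by (b) the other paths avoid $A$ outside an event of probability $\eta$. So $p(A)\le\vartheta^n+\eta$ for every marking.

Now fix any embedding, independent of the marking. Let $K$ be the largest height of a vertex $v$ on the path's branch for which $S_v$ is visited. By (a), $P[K\ge k]\ge\vartheta^k$. A vertex at height $k$ contributes to $A$ with probability $\vartheta^{n-k}$. Averaged over the markings, the probability of visiting $A$ is therefore at least
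\[
\E[\vartheta^{n-K}]\ge\vartheta^n+\sum_{k=1}^n(\vartheta^{n-k}-\vartheta^{n-k+1})\vartheta^k=\vartheta^n\big(1+n(1-\vartheta)\big).
\]
Some marking does at least as well as the average. Take $n$ large, $\vartheta$ slightly smaller than $p^{1/n}$, and $\eta\le p-\vartheta^n$. Then the right-hand side is as close to $\Phi(p)$ as we wish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sharp} (ii)]
Take leaves $\ell_0,\dots,\ell_n$ and inner vertices $v_1,\dots,v_n$, where $v_k$ has the children $v_{k-1}$ and $\ell_k$, and $v_0=\ell_0$. Put $n_{v_k}=1$, so that $f_{v_k}=1$ and $N=n+1$. For $1\le k\le n-1$ let
\[
A_k=S_{\ell_k}\cup S_{v_k}\cup S_{v_{k+1}} .
\]
Let $F_j$ count the visited sets $A_k$ with $k\equiv j\pmod2$.

Fix $j$. If $k\equiv j$, send $\ell_k$ to $v_{k+2}$, or to $\infty$ when $k+2>n$. Otherwise send $\ell_k$ to $v_{\max\{k,1\}}$. This is an allocation. Outside the exceptional event in (b), a set $A_k$ with $k\equiv j$ is visited only by paths from $\ell_k$. Hence
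\[
V(F_0)+V(F_1)\le(n-1)(1/N+\eta).
\]

For an arbitrary embedding $\tau$, let $a_k/N$ be the probability of starting at $\ell_k$ and visiting $S_{v_k}$, so that $0\le a_k\le1$. The set $A_k$ is visited by all paths from $\ell_k$. By (a) it is also visited by a mass of at least $(1-a_k)/N$ from $\ell_0,\dots,\ell_{k-1}$, and it is visited by a mass of at least $a_{k+1}/N$ from $\ell_{k+1}$. Summing over $k$,
\[
\E[F_0(\tau)]+\E[F_1(\tau)]\ge\frac{2(n-1)+a_n-a_1}{N}\ge\frac{2n-3}{N}.
\]
Take $n$ large and then $\eta$ small.
\end{proof}

\subsection{An Example on the Line}\label{s:line}
\begin{proof}[Proof of Theorem \ref{t:sharp} (iii)]
Let $K$ be large, $N=2^n$ and $L=K^{n+1}$. Let $\lambda$ be uniform on the $N$ \emph{leaves} $\sum_{k=1}^nw_kK^k$, where $w\in\{-1,1\}^n$. A vertex $v$ at height $k\ge1$ of the associated binary tree is given by $(w_j)_{j>k}$. It has the \emph{centre} $y_v=\sum_{j>k}w_jK^j$. Exactly one centre lies between any two consecutive leaves. Let $\mu$ put mass $(1-\eps)/N$ on each centre and split the remaining mass equally between $-L$ and $L$.

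Fix a leaf $x$, and assign to every other leaf the neighbouring centre in the direction of $x$. This is a bijection onto the centres. For large $K$, each path reaches its centre before $\pm L$ with probability at least $1-\eps$. Stop it on arrival, with a probability chosen so that a fraction exactly $1-\eps$ is stopped. Run all other paths, including those from $x$, until they hit $\pm L$. The stopped law has mean zero, so it equals $\mu$. Paths that are stopped at a centre do not visit $x$. Hence $p(\{x\})\le2^{-n}+\eps$.

Now take any embedding. For $v$ at height $k$ put $I_v=(y_v-K^{k+1},y_v+K^{k+1})$. This interval contains the $2^k$ leaves below $v$, all within distance $2K^k$ of $y_v$. It contains only $2^k-1$ centres. So the probability of starting at a leaf below $v$ and leaving $I_v$ is at least $1/N$. A Brownian path from such a leaf visits all $2^k$ of them before leaving $I_v$, except with probability $O(1/K)$.

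Let $v_k$ be the vertex at height $k$ above the starting leaf. There are $2^{n-k}$ vertices at this height, so the path leaves $I_{v_k}$ with probability at least $2^{-k}$. Outside an event of probability $O(n/K)$, the number of visited leaves is at least $1+\sum_{k=1}^n2^{k-1}\one_{\{\text{the path leaves }I_{v_k}\}}$. This variable has expectation at least $1+n/2$ and is at most $N$. Dividing by $N$, we find a leaf $x$ that is visited with probability at least $(1+n/2)2^{-n}-O(n/K)$. Take $K$ large.
\end{proof}

For $n=1$ the two leaves are $\pm K$, and visiting them means $\overline B_\tau\ge K$ and $\underline B_\tau\le-K$. Either event can be given probability close to $1/2$, but under every embedding one of them has probability at least about $3/4$.

\end{document}
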